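\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\one}{\mathds{1}}
\newcommand{\R}{\mathds{R}}
\newcommand{\N}{\mathds{N}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Dmax}{D_{\mathrm{max}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\applied}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lh}{span}

\begin{document}

\title[Nonlocal Dirichlet boundary conditions via equicontinuity]{Nonlocal Dirichlet boundary conditions on unbounded domains via equicontinuity}
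\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kunze's theorem on elliptic operators with possibly unbounded coefficients, subject to the boundary condition $u(z)=\int_\Omega u(x)\,\mu(z,dx)$ on a Dirichlet regular set $\Omega\subset\R^d$. The minimal resolvent is obtained by iterating the ordinary Dirichlet problem, and the semigroup by applying the Hille--Yosida theorem on $L^1(\Omega)$. A single equicontinuity result yields both the boundary regularity of the resolvent and the strong Feller property. Convergence to equilibrium in total variation then follows from the equality case of Jensen's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Among the one-dimensional diffusions studied by Feller \cite{feller} are those in which a particle that reaches the boundary is restarted in the interior. In several dimensions such a process is described by an elliptic operator
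\[
\cA u=\sum_{i,j=1}^d a_{ij}D_iD_ju+\sum_{j=1}^d b_jD_ju
\]
on an open set $\Omega\subset\R^d$, together with the boundary condition
\begin{equation}\label{eq.bc}
u(z)=Mu(z)\coloneqq\int_\Omega u(x)\,\mu(z,dx)\qquad(z\in\partial\Omega).
\end{equation}
The measure $\mu(z,\cdot)$ is the law of the point at which a particle starts again after hitting $z$.

For bounded $\Omega$, Arendt, Kunkel and Kunze \cite{akk} showed that this problem is governed by a holomorphic strong Feller semigroup on $L^\infty(\Omega)$. Kunze \cite{kunze} treated unbounded sets and unbounded coefficients, where holomorphy is lost. Following the exhaustion method of Metafune, Pallara and Wacker \cite{mpw}, he takes an increasing limit of the semigroups from \cite{akk}. To control the limit he develops a theory of $*$-semigroups, including domination and monotone convergence, and then lifts the operators to kernels. The asymptotic behavior is deduced from a mean ergodic theorem on norming dual pairs \cite{gk} and Gerlach's Tauberian theorem \cite{gerlach}.

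Two parts of this proof have since been put into a more general form. Budde, Dobrick, Gl\"uck and Kunze \cite{bdgk} prove a monotone convergence theorem for strong Feller semigroups, which still needs the approximating semigroups as input. Gerlach, Gl\"uck and Kunze \cite{ggk} derive Tauberian theorems from a convergence theorem for positive semigroups on Banach lattices. In this article we prove the main theorem of \cite{kunze} without any of these tools, and without the nonlocal theory on bounded domains.

Our assumptions are those of \cite{kunze}. We write $B_n$ for the open ball of radius $n$ about the origin and put $\Omega_n\coloneqq\Omega\cap B_n$.

\begin{hyp}\label{h.coeff}
The set $\Omega\subset\R^d$ is nonempty, open and Dirichlet regular, that is, each boundary point has a local barrier for the Laplacian. The coefficients $a_{ij}=a_{ji}\in C(\Ob)$ and $b_j\in L^\infty_{\loc}(\Ob)$ are real. There is a continuous function $\eta:\Ob\to(0,\infty)$ such that $\sum_{i,j}a_{ij}(x)\xi_i\xi_j\ge\eta(x)|\xi|^2$ for $x\in\Ob$ and $\xi\in\R^d$. Moreover, either the $a_{ij}$ are locally Dini continuous on $\Ob$, or every $\Omega_n$ satisfies the uniform exterior cone condition.
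\end{hyp}

\begin{hyp}\label{h.mu}
Each $\mu(z,\cdot)$, $z\in\partial\Omega$, is a Borel probability measure on $\Omega$, and $Mu$ is continuous on $\partial\Omega$ for every $u\in C_b(\Omega)$.
\end{hyp}

We regard $C_b(\Ob)$ as a subspace of $L^\infty(\Omega)$. With $W(U)\coloneqq\bigcap_{1<p<\infty}W^{2,p}_{\loc}(U)$, the maximal domain is
\[
\Dmax\coloneqq\{u\in C_b(\Ob)\cap W(\Omega):\cA u\in L^\infty(\Omega),\ u=Mu\text{ on }\partial\Omega\}.
\]

A \emph{$*$-semigroup} on $L^\infty(\Omega)$ is a semigroup $T$ of weak$^*$-continuous operators with weak$^*$-measurable orbits. If $T$ is contractive, an operator $A$ \emph{generates} $T$ if $R(\lambda,A)$ is the weak$^*$ Laplace transform of $T$ for $\operatorname{Re}\lambda>0$. We say that $T$ has the \emph{strong Feller property} if, for $t>0$, the operator $T(t)$ takes values in $C_b(\Ob)$ and turns bounded, almost everywhere convergent sequences into sequences that converge at every point of $\Ob$.

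For a positive strong Feller semigroup, $k_t(x)(E)\coloneqq T(t)\one_E(x)$ defines a measure $k_t(x)$ on $\Omega$ which is absolutely continuous with respect to Lebesgue measure, and
\[
T(t)f(x)=\applied{f}{k_t(x)}\coloneqq\int_\Omega f\,dk_t(x)\qquad(t>0,\ x\in\Ob).
\]
The adjoint semigroup on the space $\mathscr M(\Ob)$ of finite Borel measures is $T'(t)\nu=\int_{\Ob}k_t(x)\,\nu(dx)$. Its fixed points are the \emph{invariant measures}.

The result to be proved is \cite[Theorem 1.3]{kunze}.

\begin{thm}\label{t.main}
Under Hypotheses \ref{h.coeff} and \ref{h.mu}, the operator $\cA$ has a restriction $A_\mu$ to a subspace $D(A_\mu)\subset\Dmax$ for which the following hold.
\begin{enumerate}[(a)]
\item Every $\lambda>0$ lies in $\rho(A_\mu)$, and $\lambda R(\lambda,A_\mu)$ is a positive contraction on $L^\infty(\Omega)$.
\item If $\lambda>0$ and $0\le f\in L^\infty(\Omega)$, then $R(\lambda,A_\mu)f$ is the least nonnegative $u\in\Dmax$ with $\lambda u-\cA u=f$.
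\item $A_\mu$ is the generator of a $*$-semigroup $T_\mu$ of positive contractions on $L^\infty(\Omega)$.
\item The conditions $D(A_\mu)=\Dmax$ and $\one\in D(A_\mu)$ are equivalent. If they hold, $T_\mu$ has the strong Feller property.
\item Let $\ker A_\mu=\lh\{\one\}$. Then $T_\mu$ has at most one invariant probability measure. If $\nu^\star$ is one, then, as $t\to\infty$,
\[
T_\mu(t)f\to\applied{f}{\nu^\star}\one\qquad\text{and}\qquad T_\mu'(t)\nu\to\nu(\Ob)\nu^\star
\]
for all $f\in L^\infty(\Omega)$ and $\nu\in\mathscr M(\Ob)$. The first limit is uniform on compact subsets of $\Ob$, and the second holds in total variation norm.
\end{enumerate}
\end{thm}

The proof rests on three observations. First, the boundary values $Mu$ only depend on $u$ in the interior, so a barrier carries equicontinuity from the interior to the boundary. This one fact serves for both the elliptic and the parabolic problem. Second, the minimal resolvent is injective and weak$^*$-continuous, so its pre-adjoint has dense range and the Hille--Yosida theorem applies on $L^1(\Omega)$. Third, equicontinuity makes the orbits compact, and their limit points have zero variance under the transition probabilities that start in the support of $\nu^\star$. This forces convergence.

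In contrast to \cite{kunze}, we use the maximum principle and the interior estimate for parabolic equations. We never have to solve a parabolic boundary value problem, so no further regularity of the data is needed. The proof also shows that $T_\mu$ is the adjoint of a strongly continuous semigroup, and that it is strong Feller whether or not $\one\in D(A_\mu)$. The latter can also be obtained by combining \cite{kunze} with \cite{bdgk}.

Several ingredients have earlier sources. Our iteration combines the cut-offs of \cite{kunze} with the boundary perturbation of the Dirichlet resolvent in \cite{akk}, where interior compactness is also used to control $Mu$. Building a semigroup on a space of summable functions from a minimal resolvent goes back to Kato \cite{kato}. The proof of the equivalence in (d) is the one in \cite{kunze}. The variance argument is in the spirit of the classical study of the isometric part of a Markov operator on $L^2$; see \cite{foguel}.

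Section \ref{s.prelim} lists the facts on differential equations that we quote, and Section \ref{s.equi} contains the equicontinuity result. The elliptic equation, the semigroup and its asymptotic behavior are treated in Sections \ref{s.ell}, \ref{s.sg} and \ref{s.asympt}.

\section{Preliminary results on bounded domains}\label{s.prelim}

None of the results in this section involves $\mu$. The set $\Omega_n$ is Dirichlet regular, since a barrier for $\Omega$ or for $B_n$ restricts to a barrier for $\Omega_n$. On $\Omega_n$ the operator $\cA$ is uniformly elliptic with bounded coefficients.

\begin{prop}\label{p.ell}
\begin{enumerate}[(a)]
\item For $\lambda\ge0$, $f\in L^\infty(\Omega_n)$ and $\varphi\in C(\partial\Omega_n)$ there is exactly one $u\in C(\overline{\Omega_n})\cap W(\Omega_n)$ with $\lambda u-\cA u=f$ and $u|_{\partial\Omega_n}=\varphi$. If $f\geq 0$ and $\varphi\ge0$, then $u\ge0$.
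\item For open sets $U\Subset V\Subset\Omega$ and $1<p<\infty$ there is a constant $C$ such that
\[
\|u\|_{W^{2,p}(U)}\le C\big(\|u\|_{L^p(V)}+\|\cA u\|_{L^p(V)}\big)\qquad(u\in W^{2,p}(V)).
\]
\end{enumerate}
\end{prop}

Part (a) comes from \cite{as} and is stated in this form in \cite[Proposition 3.3]{akk}. We call its last assertion, applied to the difference of two functions, the \emph{comparison principle}. Part (b) is \cite[Theorem 9.11]{gt}.

Put $\cP\coloneqq\partial_t-\cA$. For an open set $U\subset\Omega$, let $\cW(U)$ be the space of real continuous functions $u$ on $(0,\infty)\times U$ whose weak derivatives $\partial_tu$, $D_ju$ and $D_iD_ju$ lie in $L^{d+1}_{\loc}$. A family of functions is called \emph{equicontinuous} on a set if it is equicontinuous at each point of that set.

\begin{prop}\label{p.par}
\begin{enumerate}[(a)]
\item Let $Q=(t_1,t_2)\times\Omega_n$ with $0<t_1<t_2<\infty$, and let $u\in\cW(\Omega_n)$ extend continuously to $\overline Q$. If $\cP u\le0$ almost everywhere in $Q$ and $u\le0$ on the parabolic boundary
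\[
\partial_pQ\coloneqq(\{t_1\}\times\overline{\Omega_n})\cup([t_1,t_2]\times\partial\Omega_n),
\]
then $u\le0$ on $\overline Q$.
\item For $C>0$, the set $\{u\in\cW(\Omega_n):|u|\le C,\ |\cP u|\le C\}$ is equicontinuous on $(0,\infty)\times\Omega_n$.
\end{enumerate}
\end{prop}

Part (a) is the weak maximum principle for strong solutions \cite[Theorem 7.1]{lieberman}. Part (b) is the interior H\"older estimate \cite{ks}, \cite[Chapter VII]{lieberman}. As the $a_{ij}$ are continuous, it already follows from the parabolic counterpart of Proposition \ref{p.ell}(b) with $p=d+1$ and Sobolev embedding.

\section{Equicontinuity up to the boundary}\label{s.equi}

For a function $v$ on $(0,\infty)\times\Ob$ we write $v(t)=v(t,\cdot)$ and let $M$ act in the space variable.

\begin{prop}\label{p.equi}
Let $\cF$ be a set of real continuous functions on $(0,\infty)\times\Ob$, all bounded by a constant $C$. Suppose that for each $n\in\N$ all but finitely many $u\in\cF$ have the following properties:
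\begin{enumerate}[(i)]
\item $u\in\cW(\Omega_n)$ and $|\cP u|\le C$ on $(0,\infty)\times\Omega_n$;
\item there is $v\in\cF$ with $u=Mv$ on $(0,\infty)\times(\partial\Omega\cap B_n)$.
\end{enumerate}
Then $\cF$ is equicontinuous on $(0,\infty)\times\Ob$.
\end{prop}

\begin{proof}
Finitely many continuous functions do not affect equicontinuity. Hence $\cF$ is equicontinuous on $(0,\infty)\times\Omega$ by Proposition \ref{p.par}(b). It remains to consider a point $(t_0,z_0)$ with $z_0\in\partial\Omega$.

\emph{Step 1. The functions $Mv$, $v\in\cF$, are equicontinuous at $(t_0,z_0)$.}
Given $\eps>0$, choose $\chi\in C_c(\Omega)$ with $0\le\chi\le1$ and $M(\one-\chi)(z_0)<\eps$. By Hypothesis \ref{h.mu}, this inequality persists for $z\in\partial\Omega$ near $z_0$. For such $z$ and $v\in\cF$,
\begin{align*}
|Mv(t,z)-Mv(t_0,z_0)|\le2C\eps&+\|\chi v(t)-\chi v(t_0)\|_\infty\\
&+|M(\chi v(t_0))(z)-M(\chi v(t_0))(z_0)|.
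\end{align*}
By interior equicontinuity, the second term tends to $0$ as $t\to t_0$, uniformly in $v$. By the Arzel\`a--Ascoli theorem, $\{\chi v(t_0):v\in\cF\}$ is relatively compact in $C_b(\Omega)$. Its image under the contraction $M:C_b(\Omega)\to C_b(\partial\Omega)$ is relatively compact, hence equicontinuous. So the third term tends to $0$ as $z\to z_0$, uniformly in $v$.

\emph{Step 2. A barrier.}
Fix $n>|z_0|$. It suffices to consider those $u\in\cF$ that satisfy (i) and (ii) for this $n$. By Proposition \ref{p.ell}(a) there is $0\le w\in C(\overline{\Omega_n})\cap W(\Omega_n)$ with $-\cA w=1+t_0$ and $w(x)=|x-z_0|$ on $\partial\Omega_n$. Put
\[
q(t,x)\coloneqq w(x)+(t-t_0)^2,\qquad Q\coloneqq(t_0/2,2t_0)\times\Omega_n.
\]
Then $\cP q=2(t-t_0)+1+t_0\ge1$ in $Q$. Moreover, $q$ vanishes at $(t_0,z_0)$ and is strictly positive on the rest of the compact set $\partial_pQ$.

Let $\eps>0$. By (ii) and Step 1, we have $|u-u(t_0,z_0)|\le\eps$ on a neighborhood of $(t_0,z_0)$ in $\partial_pQ$ that does not depend on $u$. On the remainder of $\partial_pQ$, the function $q$ is bounded away from $0$, while $|u-u(t_0,z_0)|\le2C$. Thus there is $N\ge C$, independent of $u$, such that
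\begin{equation}\label{eq.barrier}
|u-u(t_0,z_0)|\le\eps+Nq
\end{equation}
on $\partial_pQ$. Proposition \ref{p.par}(a), applied to $\pm(u-u(t_0,z_0))-\eps-Nq$, extends \eqref{eq.barrier} to $\overline Q$. This set is a neighborhood of $(t_0,z_0)$ in $(0,\infty)\times\Ob$, and $q$ is continuous with $q(t_0,z_0)=0$. The claim follows.
\end{proof}

\section{The elliptic equation}\label{s.ell}

Fix $\lambda>0$ and put $\rho_n(x)\coloneqq\min\{1,(n-|x|)^+\}$. Given a sequence $(f_n)$ in $L^\infty(\Omega)$, we set $u_0=0$ and define $u_n\in C_b(\Ob)\cap W(\Omega_n)$ recursively by
\begin{equation}\label{eq.iter}
\begin{cases}
\lambda u_n-\cA u_n=f_n&\text{in }\Omega_n,\\
u_n=\rho_nMu_{n-1}&\text{on }\partial\Omega,\\
u_n=0&\text{on }\Ob\setminus B_n.
\end{cases}
\end{equation}
As $\rho_n$ vanishes outside $B_n$, the last two lines are compatible and prescribe continuous values on $\partial\Omega_n$. So each step is an ordinary Dirichlet problem, which is solved by Proposition \ref{p.ell}(a).

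\begin{lem}\label{l.iter}
Suppose that $0\le f_n\uparrow f\in L^\infty(\Omega)$.
\begin{enumerate}[(a)]
\item If $0\le v\in\Dmax$ and $\lambda v-\cA v\ge f_n$ for some $n$, then $u_n\le v$.
\item The functions $u_n$ increase to some $u\in\Dmax$ with $\lambda u-\cA u=f$ and $0\le\lambda u\le\|f\|_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $u_0\le v$. If $k\le n$ and $u_{k-1}\le v$, then $u_k\le\rho_kMv\le v$ on $\partial\Omega$ and $u_k=0\le v$ outside $B_k$. Since $f_k\le f_n$, the comparison principle on $\Omega_k$ gives $u_k\le v$.

(b) Clearly $0=u_0\le u_1$. If $0\le u_{n-1}\le u_n$, then $u_{n+1}\ge0$ and $\rho_nMu_{n-1}\le\rho_{n+1}Mu_n$, so comparison on $\Omega_n$ gives $u_n\le u_{n+1}$. Taking $v=\lambda^{-1}\|f\|_\infty\one$ in (a), we see that $u\coloneqq\sup_nu_n$ satisfies $0\le\lambda u\le\|f\|_\infty$.

For $k>n$ we have $|\cA u_k|=|\lambda u_k-f_k|\le\|f\|_\infty$ in $\Omega_n$ and $u_k=Mu_{k-1}$ on $\partial\Omega\cap B_n$. Hence Proposition \ref{p.equi} applies to the $u_k$, viewed as functions independent of $t$, and shows that $u\in C_b(\Ob)$. By dominated convergence, $u_k\to u$ and $\cA u_k\to\lambda u-f$ in $L^p_{\loc}(\Omega)$ for $1<p<\infty$. Proposition \ref{p.ell}(b), applied to $u_k-u_l$, now yields $u\in W(\Omega)$ and $\lambda u-\cA u=f$. Finally, monotone convergence in the second line of \eqref{eq.iter} gives $u=Mu$ on $\partial\Omega$.
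\end{proof}

For the constant sequence $f_n=f$, the functions $u_n$ depend linearly on $f$. Since the nonnegative functions span $L^\infty(\Omega)$, the pointwise limit $R(\lambda)f\coloneqq\lim_nu_n$ defines a positive linear map $R(\lambda):L^\infty(\Omega)\to\Dmax$. By Lemma \ref{l.iter} it satisfies $(\lambda-\cA)R(\lambda)=I$ and $\|\lambda R(\lambda)\|\le1$, and it is minimal in the following sense:
\begin{equation}\label{eq.min}
0\le v\in\Dmax,\quad\lambda v-\cA v\ge f\ge0\quad\Longrightarrow\quad R(\lambda)f\le v.
\end{equation}
Moreover, for $f\in L^\infty(\Omega)$,
\begin{equation}\label{eq.mon}
0\le f_n\uparrow f\quad\Longrightarrow\quad R(\lambda)f_n\uparrow R(\lambda)f.
\end{equation}
Indeed, let $u_n$ and $u$ be as in Lemma \ref{l.iter} for this sequence $(f_n)$. Then $u_n\le R(\lambda)f_n\le R(\lambda)f\le u$ by part (a) of the lemma, positivity and \eqref{eq.min}.

\begin{proof}[Proof of Theorem \ref{t.main}(a) and (b)]
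Let $0<\lambda<\kappa$ and $f\ge0$. Put
\[
u\coloneqq R(\lambda)f,\qquad v\coloneqq R(\kappa)\big(f+(\kappa-\lambda)u\big).
\]
As $\kappa u-\cA u=f+(\kappa-\lambda)u$, minimality gives $v\le u$. Hence
\[
\lambda v-\cA v=f+(\kappa-\lambda)(u-v)\ge f,
\]
and minimality gives $u\le v$. This proves
\begin{equation}\label{eq.res}
R(\lambda)=R(\kappa)+(\kappa-\lambda)R(\kappa)R(\lambda).
\end{equation}
Since $\|(\kappa-\lambda)R(\kappa)\|<1$, we can solve \eqref{eq.res} for $R(\lambda)$ by a Neumann series, so $R(\lambda)$ commutes with $R(\kappa)$. Thus \eqref{eq.res} holds for all $\lambda,\kappa>0$, and the operators $R(\lambda)$ have a common range.

Let $D(A_\mu)$ be this range and let $A_\mu$ be the restriction of $\cA$ to it. From $(\lambda-\cA)R(\lambda)=I$ we obtain $R(\lambda,A_\mu)=R(\lambda)$. This gives (a), and (b) follows from \eqref{eq.min}.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem \ref{t.main}(d)]
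One implication is clear, since $\one\in\Dmax$. Conversely, let $\one\in D(A_\mu)$, so that $R(1)\one=\one$. For real $u\in\Dmax$, the function $h\coloneqq u-R(1)(u-\cA u)\in\Dmax$ satisfies $h-\cA h=0$. For small $\eps>0$, both $\one+\eps h$ and $\one-\eps h$ are nonnegative solutions of $v-\cA v=\one$. By \eqref{eq.min}, both are at least $\one$. Hence $h=0$ and $u\in D(A_\mu)$. For complex $u$, take real and imaginary parts.
\end{proof}

\section{The semigroup}\label{s.sg}

\begin{proof}[Proof of Theorem \ref{t.main}(c)]
Let $0\le g\in L^1(\Omega)$. By \eqref{eq.mon}, the map $E\mapsto\int_\Omega g\,R(\lambda)\one_E\,dx$ is a finite measure on $\Omega$. It vanishes on null sets and thus has a density $R_*(\lambda)g$. Extending linearly and using the density of the simple functions in $L^\infty(\Omega)$, we obtain a positive operator $R_*(\lambda)$ on $L^1(\Omega)$ whose adjoint is $R(\lambda)$. In particular, $\|\lambda R_*(\lambda)\|\le1$ and the $R_*(\lambda)$ satisfy the resolvent identity.

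As $R(1)$ is injective, $R_*(1)$ has dense range. For $h=R_*(1)g$ the resolvent identity gives $\lambda R_*(\lambda)h-h=R_*(\lambda)(h-g)\to0$ as $\lambda\to\infty$. Consequently,
\begin{equation}\label{eq.approx}
\lambda R_*(\lambda)\to I\quad\text{strongly on }L^1(\Omega)\text{ as }\lambda\to\infty.
\end{equation}
The common kernel of the $R_*(\lambda)$ is therefore trivial, so they form the resolvent of a densely defined operator $G$.

By the Hille--Yosida theorem \cite[Theorem II.3.5]{en}, $G$ generates a strongly continuous contraction semigroup $S$. It is positive, because $S(t)$ is the strong limit of $(\frac ntR_*(\frac nt))^n$; see \cite[Corollary III.5.5]{en}. We have $G^*=A_\mu$, as these operators have the same resolvent. Thus $T_\mu(t)\coloneqq S(t)^*$ defines a semigroup of positive, weak$^*$-continuous contractions with weak$^*$-continuous orbits on $[0,\infty)$. Its Laplace transform is $R(\lambda,G)^*=R(\lambda,A_\mu)$ for $\operatorname{Re}\lambda>0$.
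\end{proof}

From now on we write $T=T_\mu$. The operators $T(t)$ commute with the resolvent of $A_\mu$. Dualizing the identity $S(t)g-g=G\int_0^tS(s)g\,ds$ gives
\begin{equation}\label{eq.orbit}
T(t)f-f=\int_0^tT(s)A_\mu f\,ds\qquad(f\in D(A_\mu))
\end{equation}
as a weak$^*$-integral. In particular, the orbits of elements of $D(A_\mu)$ are Lipschitz continuous in norm, and the elements of $\ker A_\mu$ are fixed by $T$. Conversely, a fixed point $h$ of $T$ satisfies $R(1)h=h$ and so lies in $\ker A_\mu$.

The next result completes the proof of Theorem \ref{t.main}(d).

\begin{prop}\label{p.sf}
The semigroup $T$ has the strong Feller property. Moreover, the functions $(t,x)\mapsto T(t)f(x)$ with $\|f\|_\infty\le1$ are equicontinuous on $(0,\infty)\times\Ob$.
\end{prop}

\begin{proof}
It suffices to consider real $f$ with $\|f\|_\infty\le1$. Suppose first that $f\in D(A_\mu^2)$, and let $u(t)=T(t)f$. Both $u(t)$ and $\cA u(t)=T(t)A_\mu f$ lie in $D(A_\mu)\subset C_b(\Ob)$ and are norm continuous in $t$. By \eqref{eq.orbit}, $\partial_tu=\cA u$. By Proposition \ref{p.ell}(b), $t\mapsto u(t)$ is continuous with values in $W^{2,d+1}_{\loc}(\Omega)$. Thus $u\in\cW(\Omega)$, $\cP u=0$, $|u|\le1$, and $u=Mu$ on $(0,\infty)\times\partial\Omega$. By Proposition \ref{p.equi}, the set $\cF$ of all these functions $u$ is equicontinuous on $(0,\infty)\times\Ob$.

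For general $f$, the functions $f_k\coloneqq(kR(k))^2f\in D(A_\mu^2)$ satisfy $\|f_k\|_\infty\le1$ and converge weak$^*$ to $f$ by \eqref{eq.approx}. By the Arzel\`a--Ascoli theorem, a subsequence of $T(\cdot)f_k$ converges locally uniformly on $(0,\infty)\times\Ob$ to some $u$. Since $T(t)f_k\to T(t)f$ weak$^*$, we have $u(t)=T(t)f$ for all $t>0$. So $T(t)f\in C_b(\Ob)$, and the orbit of $f$ lies in the pointwise closure of $\cF$, which is again equicontinuous.

Finally, let a bounded sequence $(g_k)$ converge to $g$ almost everywhere, hence weak$^*$. Then $(T(t)g_k)$ is bounded and equicontinuous on $\Ob$ and converges weak$^*$ to $T(t)g$. Therefore it converges to $T(t)g$ locally uniformly on $\Ob$.
\end{proof}

We shall use two immediate consequences.
\begin{enumerate}[(E1)]
\item The map $t\mapsto k_t(x)$ is continuous on $(0,\infty)$ in total variation norm for each $x\in\Ob$.
\item The functions $T(t)f=T(1)T(t-1)f$ with $t\ge1$ and $\|f\|_\infty\le1$ are equicontinuous on $\Ob$. In particular, every sequence of them has a locally uniformly convergent subsequence.
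\end{enumerate}

\section{Asymptotic behavior}\label{s.asympt}

Throughout this section, $\ker A_\mu=\lh\{\one\}$. Then the fixed points of $T$ are exactly the constants, and each $k_t(x)$ is a probability measure. An invariant measure $\nu=T'(1)\nu$ is concentrated on $\Omega$ and absolutely continuous, so $\applied f\nu$ is defined for $f\in L^\infty(\Omega)$.

\begin{lem}\label{l.mean}
There is at most one invariant probability measure. If $\nu^\star$ is one, then for real $f\in L^\infty(\Omega)$ and $x\in\Ob$,
\begin{equation}\label{eq.mean}
\inf_{s\ge1}T(s)f(x)\le\applied f{\nu^\star}\le\sup_{s\ge1}T(s)f(x).
\end{equation}
\end{lem}

\begin{proof}
By (E2), the means $h_n\coloneqq\frac1n\int_1^{n+1}T(s)f\,ds$ are bounded and equicontinuous, so a subsequence converges pointwise on $\Ob$ to some $h\in C_b(\Ob)$. From $\|T(t)h_n-h_n\|_\infty\le2t\|f\|_\infty/n$ we infer that $h$ is fixed by $T$, whence $h=c\one$ for some $c\in\R$. Every invariant probability measure $\nu$ satisfies $\applied f\nu=\applied{h_n}\nu$ for all $n$, and thus $\applied f\nu=c$. This proves uniqueness. It also proves \eqref{eq.mean}, since $h_n(x)$ lies between the two bounds.
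\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}(e)]
Let $\nu^\star$ be an invariant probability measure and put
\[
\cB\coloneqq\{f\in L^\infty(\Omega):f\text{ real},\ \|f\|_\infty\le1,\ \applied f{\nu^\star}=0\}.
\]
Since $T(s)\cB\subset\cB$, the quantities
\[
\sigma_t\coloneqq\sup_{f\in\cB}\applied{(T(t)f)^2}{\nu^\star},\qquad w_t(x)\coloneqq\sup_{f\in\cB}|T(t)f(x)|
\]
decrease as $t\to\infty$, say to $\sigma$ and $w(x)$. By (E2) the $w_t$, $t\ge1$, are equicontinuous. Hence $w$ is continuous and $w_t\to w$ uniformly on compact subsets of $\Ob$.

\emph{Step 1. We have $\sigma=0$.}
By Jensen's inequality, $(T(s)g)^2\le T(s)(g^2)$ for real $g$. It follows that $\applied{(T(t)f)^2}{\nu^\star}$ decreases in $t$ for each $f\in\cB$. Choose $f_n\in\cB$ with $\applied{(T(2n)f_n)^2}{\nu^\star}\ge\sigma-1/n$. By (E2), $T(n)f_n$ converges pointwise to some $v\in\cB$ along a subsequence. Let $s>0$. Since $n+s\le2n$ for large $n$, dominated convergence along this subsequence gives
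\begin{equation}\label{eq.var}
\applied{(T(s)v)^2}{\nu^\star}=\lim_n\applied{(T(n+s)f_n)^2}{\nu^\star}\ge\sigma=\lim_n\sigma_n\ge\applied{v^2}{\nu^\star}.
\end{equation}
As $\applied{v^2}{\nu^\star}=\applied{T(s)(v^2)}{\nu^\star}$, the nonnegative continuous function $T(s)(v^2)-(T(s)v)^2$ vanishes on $\supp\nu^\star$. Its value at $x$ is the variance of $v$ under $k_s(x)$.

Fix $x\in\supp\nu^\star$. We have shown that, for every $s>0$, the function $v$ equals the constant $T(s)v(x)$ almost everywhere with respect to $k_s(x)$. So if $T(s)v(x)\ne T(r)v(x)$, then $k_s(x)$ and $k_r(x)$ are mutually singular and have distance $2$. By (E1), the function $s\mapsto T(s)v(x)$ is locally constant, hence constant on $(0,\infty)$. By \eqref{eq.mean} its value is $\applied v{\nu^\star}=0$. Now \eqref{eq.var} yields $\sigma=0$.

\emph{Step 2. We have $w=0$.}
Let $x\in\supp\nu^\star$ and choose $g_n\in\cB$ with $|T(n)g_n(x)|\ge w(x)-1/n$. A subsequence of $T(n)g_n$ converges pointwise to a continuous function $g$ with $\applied{g^2}{\nu^\star}\le\sigma=0$. Thus $w(x)\le|g(x)|=0$, and consequently $\applied w{\nu^\star}=0$.

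Next, $|T(s+t)f|\le T(s)|T(t)f|$ implies $w_{s+t}\le T(s)w_t$. Letting $t\to\infty$, we obtain $w\le T(s)w$ for all $s>0$. By \eqref{eq.mean}, $w(x)\le\applied w{\nu^\star}=0$ for every $x\in\Ob$.

\emph{Step 3. Conclusion.}
If $f$ is real with $\|f\|_\infty\le1$, then $\frac12(f-\applied f{\nu^\star}\one)\in\cB$. Hence $\|k_t(x)-\nu^\star\|\le2w_t(x)$ in total variation norm. For $f\in L^\infty(\Omega)$ and $\nu\in\mathscr M(\Ob)$ it follows that
\[
|T(t)f-\applied f{\nu^\star}\one|\le2\|f\|_\infty w_t,\qquad
\|T'(t)\nu-\nu(\Ob)\nu^\star\|\le2\int_{\Ob}w_t\,d|\nu|.
\]
Since $0\le w_t\le1$ and $w_t\to0$ uniformly on compact subsets of $\Ob$, both assertions on convergence follow.
\end{proof}

\end{document}
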